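\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\Lp}[1]{\bigl\Vert #1\bigr\Vert_{L^p(\Omega)}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Term}{\mathscr{T}}
\newcommand{\fcal}{\mathscr{F}}
\newcommand{\tf}{\tilde f}
\newcommand{\tS}{\tilde S}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
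\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp splitting rates for stochastic balance laws]
{Sharp rates for the splitting of stochastic balance laws with rough flux and rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the convergence rate of the semi-discrete splitting method for scalar conservation laws driven by a Lipschitz noise term $\sigma(u)\,dB$, in any space dimension. Suppose that $\sigma$ is bounded, that the flux has a bounded, $\alpha$-H\"older continuous derivative, and that the initial function has fractional $BV$ regularity of order $\kappa$. Then the $L^1$ error for time step $h$ is $O(h^{\kappa(1+\alpha)/2})$, with the supremum in time inside the expectation. This exponent is optimal for every $\alpha\in[0,1]$ and $\kappa\in(0,1]$. Under the hypotheses for which Karlsen and Storr\o{}sten obtained the order $\frac13$, the exact order is $1$. For $BV$ data, the order $\frac12$ requires only that the flux and the noise function are Lipschitz.
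\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Scalar conservation laws with stochastic forcing now have a well-developed theory of existence and uniqueness, see for example \cite{BVW,CDK,DV,FN,KS1}. Less is known about the accuracy of approximate solutions. The solutions contain shocks, so errors are measured in $L^1$, and the cancellations produced by the noise are hard to see in this norm.

This paper concerns the time discretization of
\begin{equation}\label{eq:SBL}
 du+\Div f(u)\,dt=\sigma(u)\,dB\quad\text{in }(0,T)\times\R^d,\qquad u(0)=u_0,
\end{equation}
where $B$ is a real Wiener process on a stochastic basis $(\Omega,\fcal,\{\fcal_t\},P)$ satisfying the usual conditions. We always assume that
\begin{equation}\label{A:lip}
 f:\R\to\R^d\text{ and }\sigma:\R\to\R\text{ are Lipschitz, with constants $L$ and $\Lambda$.}
 \tag{$\mathcal A$}
\end{equation}
Additional regularity of the flux is measured by a number $\alpha\in[0,1]$:
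\begin{equation}\label{A:alpha}
 (1+\abs{\sigma(\xi)})^\alpha\abs{f'(\xi)-f'(\zeta)}\le M_\alpha\abs{\xi-\zeta}^\alpha
 \quad\text{for a.e. }\xi,\zeta\in\R.
 \tag{$\mathcal A_\alpha$}
\end{equation}
For $\alpha=0$ this follows from \eqref{A:lip}. For bounded $\sigma$ it says that $f'$ is $\alpha$-H\"older continuous. No convexity is required of $f$, and $\sigma$ may vanish.

The splitting method alternates between the deterministic conservation law and the equation $dw=\sigma(w)\,dB$, each solved over a time step $h$. Holden and Risebro \cite{HR} used it to construct weak solutions in one dimension. Bauzet \cite{Bau} proved convergence to the entropy solution in several dimensions. Karlsen and Storr\o{}sten \cite{KS2} extended the convergence to $x$-dependent noise functions and obtained the first error estimate. Their Theorem~6.1 bounds the expected $L^1$ error by $Ch^{1/3}$, provided that $\sigma=\sigma(u)$ is bounded and Lipschitz, $f'$ and $f''$ are bounded, and $u_0\in BV$. Convergence has since been proved for degenerate parabolic equations by D\'{\i}az-Adame and Jerez \cite{DJ}, and for fractional equations by Behera and Majee \cite{BM}. Regarding other approximations, the order $\frac12$ is known for vanishing viscosity \cite{CDK} and for time-continuous difference schemes \cite{KMV}; see \cite{Dot} for a recent account of finite volume methods. To our knowledge, $\frac13$ has remained the best order in the literature for the splitting of \eqref{eq:SBL}. With a deterministic source the order is $1$ \cite{LTW}.

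We prove two results. The first, Theorem~\ref{thm:main}, is the estimate
\[
 \Bigl(E\sup_{0\le t\le T}\norm{u(t)-u_h(t)}_{1,\phi}^p\Bigr)^{1/p}\le C\,h^{\kappa(1+\alpha)/2},
 \qquad 1\le p<\infty,
\]
for data with fractional $BV$ regularity $\kappa\in(0,1]$. Here $u_h$ is the splitting solution and $\norm{\cdot}_{1,\phi}$ is the weighted $L^1$ norm of \cite{KS2}. The hypotheses of \cite[Theorem~6.1]{KS2} correspond to $\alpha=\kappa=p=1$, and give the order $1$. The second result, Theorem~\ref{thm:lower}, shows that the exponent cannot be improved for any pair $(\alpha,\kappa)$, even for additive noise. Noise functions depending on $x$ are not treated here.

The exponent $(1+\alpha)/2$ is familiar from Riemann sums for $\int g(X_t)\,dt$, where $X$ is a diffusion and $g$ is $\alpha$-H\"older, see Altmeyer and Chorowski \cite{AC} and Altmeyer \cite{Alt}. Our task is to show that this averaging effect survives the formation of shocks. We use Kuznetsov's doubling of variables \cite{Kuz} in kinetic form \cite{Per}, in space only, and the Doss--Sussmann representation \cite{Doss,Sus} of the stochastic step. A corrector is added to the doubled functional, in the spirit of the It\^o--Tanaka trick \cite{FGP}. Two observations control the shocks. First, an entropy that is small in the supremum norm has small entropy production, even if it oscillates. Second, the accumulation of level surfaces in a small region is paid for by the gap between the total variation and the $K$-functional of the couple $(L^1,BV)$. The latter is the $L^1$--$\TV$ energy studied by Chan and Esedo\=glu \cite{CE}.

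Section~\ref{sec:prelim} fixes the notation and the solution concept, and Section~\ref{sec:split} defines the method. Section~\ref{sec:apriori} contains the a priori estimates. The error estimate is proved in Section~\ref{sec:error}, and its optimality in Section~\ref{sec:lower}. The doubling identity is derived in the appendix.

\section{Preliminaries}\label{sec:prelim}

Fix a positive weight $\phi\in C^1(\R^d)\cap L^1(\R^d)$ with $\abs{\nabla\phi}\le C_\phi\phi$, and let $\norm{\cdot}_{q,\phi}$ be the norm of $L^q(\R^d,\phi\,dx)$. Note that $\phi(x)\le e^{C_\phi\abs{x-y}}\phi(y)$. The unweighted $L^1$ norm is written $\norm{\cdot}_1$. For $\kappa\in(0,1]$ and $1\le p<\infty$, set
\[
 [u_0]_{\kappa,p}=\Lp{\norm{u_0}_{1,\phi}}
 +\sup_{0<\varrho\le1}\varrho^{-\kappa-d}
 \Bigl\Vert\int_{\abs z<\varrho}\norm{u_0(\cdot+z)-u_0}_{1,\phi}dz\Bigr\Vert_{L^p(\Omega)}.
\]
The data admitted in \cite[Theorem~6.1]{KS2} satisfy $[u_0]_{1,1}<\infty$.

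Let $\vartheta\in C^2(\R)$ be non-negative and convex, with $\vartheta''$ compactly supported, and set $Q(u,c)=\int_c^u\vartheta'(\xi-c)f'(\xi)\,d\xi$. Let $0\le\varphi\in C_c^\infty([0,T)\times\R^d)$. Let $V$ be a $C^\infty_c$ function of finitely many Wiener integrals, with Malliavin derivative $D_tV$. Define
\begin{multline*}
 \mathcal I(u,v)=E\int\vartheta(u_0-V)\varphi(0,x)\,dx
 +E\iint\vartheta(u-V)\partial_t\varphi+Q(v,V)\cdot\nabla\varphi\,dxdt\\
 +E\iint\vartheta''(u-V)\bigl(\tfrac12\sigma(u)^2-\sigma(u)D_tV\bigr)\varphi\,dxdt .
\end{multline*}

\begin{definition}[\cite{KS1}, {\cite[Definition~2.1]{KS2}}]
Let $u_0\in L^2(\Omega,\fcal_0;L^2(\R^d,\phi))$. An entropy solution of \eqref{eq:SBL} is a predictable $u\in L^2([0,T]\times\Omega;L^2(\R^d,\phi))$ such that $\mathcal I(u,u)\ge0$ for all $\vartheta,\varphi,V$ as above.
\end{definition}

Under \eqref{A:lip} there is exactly one entropy solution \cite{KS1}.

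Let $\X$ be the set of bounded functions on $\R^d$ that have finite total variation $\TV$ and are constant outside a compact set. Two elements of $\X$ are \emph{compatible} if these constants agree. Write $\chi_w(x,\xi)=\mathbf 1_{w(x)>\xi}$, and let $\Per_w(\xi)$ be the perimeter of $\{w>\xi\}$. If $\Psi$ is an increasing $C^1$ diffeomorphism of $\R$, we write $\Psi w=\Psi\circ w$. By the coarea formula \cite{AFP} and Fubini's theorem,
\begin{equation}\label{eq:coarea}
 \TV(\Psi w)=\int\Psi'\Per_w d\xi,\qquad
 \norm{\Psi w-\Psi z}_1=\int\Psi'(\xi)\norm{\chi_w(\cdot,\xi)-\chi_z(\cdot,\xi)}_1d\xi .
\end{equation}
Until the end of Section~\ref{sec:error}, constants $C$ depend only on $d,T,L,\Lambda,M_\alpha,C_\phi$ and the moment $p$ under consideration.

\section{Operator splitting}\label{sec:split}

Let $S_t$ be the entropy solution operator of $\partial_tv+\Div f(v)=0$ \cite{Kru}. It propagates information with speed at most $L$, commutes with translations, preserves $\X$, and does not increase $L^1$ distances or $\TV$. Moreover,
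\begin{equation}\label{eq:S}
 \norm{S_tw-w}_1\le Lt\TV(w),\qquad
 \norm{S_tw-S_tz}_{1,\phi}\le e^{C_\phi Lt}\norm{w-z}_{1,\phi}.
\end{equation}
Let $R(t,s)$ be the solution operator of $dw=\sigma(w)\,dB$, applied pointwise in $x$. For $h=T/N$ and $t_n=nh$, the method reads
\[
 u_h^{n+1}=R(t_{n+1},t_n)S_hu_h^n,\qquad u_h^0=u_0 .
\]
We use the three interpolants of \cite{KS2}. They equal $u_0$ at $t=0$, and for $t\in(t_n,t_{n+1}]$,
\[
 u_h(t)=R(t,t_n)S_hu_h^n,\qquad v_h(t)=S_{t-t_n}u_h^n,\qquad
 \eta_h(t)=u_h(t)+v_h(t)-S_hu_h^n .
\]
The paths of $\eta_h$ are continuous in $L^1(\R^d,\phi)$. We need two facts from \cite[Corollary~4.3 and Lemma~5.1]{KS2}, which require only \eqref{A:lip} and $u_0\in L^2(\Omega,\fcal_0;L^2(\R^d,\phi))$:
\begin{equation}\label{eq:KS}
 \sup_{h,t}E\norm{u_h(t)}_{2,\phi}^2<\infty,\qquad
 \mathcal I(u_h,v_h)\ge-C_{\vartheta,\varphi,\phi}\,E\int_0^T\norm{\eta_h-u_h}_{1,\phi}dt .
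\end{equation}

We call the coefficients \emph{smooth} if $f$ and $\sigma$ have bounded derivatives of all positive orders. In that case $R(t,s)$ is a random increasing diffeomorphism of $\R$ \cite{Kun}. Its derivative solves $dR'=\sigma'(R)R'\,dB$, so that
\begin{equation}\label{eq:Rprime}
 E\,R(t,s)'(\xi)=1,\qquad \Lp{R(t,s)'(\xi)-1}\le C\sqrt{t-s}.
\end{equation}

\begin{lemma}\label{lem:stab}
{\rm(i)} Let $w,z$ be $\fcal_s$-measurable, and let $X_t$ be the weighted or unweighted $L^1$ distance between $R(t,s)w$ and $R(t,s)z$. If $X_s<\infty$, then $dX=aX\,dB$ for a predictable $a$ with $\abs a\le\Lambda$. For smooth coefficients and $w\in\X$, the same holds for $X_t=\TV(R(t,s)w)$.

{\rm(ii)} Let $X\ge0$ satisfy such an equation between finitely many deterministic times $s_i\in[0,T]$. Suppose $X_{s_i+}\le c_iX_{s_i}+\Delta_i$, with $c_i\ge1$ and $\Delta_i\ge0$. Then
\[
 \sup_{t\le T}X_t\le\mathcal E\,\Bigl(X_0+\sum_i\Delta_i\Bigr)\prod_ic_i,
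 \qquad\text{where } E[\mathcal E^p\,|\,\fcal_0]\le C\text{ for each }p<\infty .
\]
\end{lemma}

\begin{proof}
The difference of two solutions of the stochastic equation keeps its sign. Hence (i) follows from the stochastic Fubini theorem, and for $\TV$ from \eqref{eq:coarea}. For (ii), let $Z$ be the stochastic exponential of $\int a\,dB$. Then $X/Z$ is constant between the times $s_i$, and we may take $\mathcal E=\sup Z\cdot\sup Z^{-1}$.
\end{proof}

In particular, if $\bar u_h,\bar\eta_h$ correspond to another initial function $\bar u_0$, then
\begin{equation}\label{eq:stab}
 \Lp{\sup_t\bigl(\norm{u_h-\bar u_h}_{1,\phi}+\norm{\eta_h-\bar\eta_h}_{1,\phi}\bigr)}
 \le C\Lp{\norm{u_0-\bar u_0}_{1,\phi}} .
\end{equation}

\section{A priori estimates}\label{sec:apriori}

In this section the coefficients are smooth and satisfy \eqref{A:lip} and \eqref{A:alpha}. We prepare the comparison of the time steps $k$ and $2k$, where $k\le k_0$ and $k_0=k_0(\Lambda)\le1$ is fixed in Lemma~\ref{lem:H}. Set
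\[
 \varepsilon=k^{\alpha/2},\qquad r=\varepsilon\sqrt k=k^{(1+\alpha)/2},\qquad\text{so that } k\le r .
\]

Let $\Phi_b$, $b\in\R$, be the flow defined by $\partial_b\Phi_b=\sigma(\Phi_b)$, $\Phi_0=\id$. Gr\"onwall's inequality gives
\begin{equation}\label{eq:Phi}
 \abs{\log\Phi_b'}\le\Lambda\abs b,\qquad
 \abs{\sigma\circ\Phi_b}\le e^{\Lambda\abs b}\abs\sigma,\qquad
 \abs{\Phi_b-\id}\le\abs be^{\Lambda\abs b}\abs\sigma .
\end{equation}
Since $\partial_b^2\Phi_b=(\sigma\sigma')\circ\Phi_b$, Taylor's formula yields
\begin{equation}\label{eq:Phimean}
 \abs{E\Phi_{B_k}-\id}\le Ck\abs\sigma .
\end{equation}
If $dY=dB-\frac12\sigma'(\Phi_Y\xi)\,dt$ and $Y_0=0$, then $\Phi_{Y_t}\xi=R(t,0)\xi$ by It\^o's formula. Thus
\begin{equation}\label{eq:Doss}
 R(t,0)\xi=\Phi_{B_t+\beta_t(\xi)}\xi,\qquad \abs{\beta_t(\xi)}\le\Lambda t/2 .
\end{equation}

For a scalar or vector valued $G\in C^1(\R)$, let $\langle G\rangle\in[0,\infty]$ be the least constant with $\abs G\le\langle G\rangle\abs\sigma$. Define
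\[
 \norm G_*=\norm{G'}_\infty+k^{-1/2}\langle G\rangle,\qquad
 H_tG=E[G\circ\Phi_{B_t}],\qquad H=H_k .
\]
The operators $H_t$ form a semigroup, and the functions with $\norm G_*<\infty$ form a Banach space.

\begin{lemma}[regularized flux]\label{lem:H}
If $k_0$ is small enough, then $H$ and $(I+H)^{-1}$ have norm at most $C$ with respect to $\norm\cdot_*$. Moreover $\norm{(I-H)f}_*\le C\varepsilon$, and the flux
\[
 \tf=f-(I-H)(I-H^2)f=(H+H^2-H^3)f
\]
satisfies $\Vert\tf'\Vert_\infty\le C$ and
\begin{equation}\label{eq:tf}
 |\sigma\tf''|\le C\frac rk,\qquad
 |\tf'\circ\Phi_b-\tf'|\le C\frac rk\abs b,\qquad
 \abs{\sigma(\xi)}|\tf'(\xi)-\tf'(\zeta)|\le C\frac rk\abs{\xi-\zeta}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, $\norm{G\circ\Phi_b}_*\le e^{\Lambda\abs b}\norm G_*$, so $H$ is bounded. Let $\gamma_t$ be the density of $B_t$ and put $Z=(I-H)/2$. The norm of $4Z^2=I-2H+H^2$ is at most
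\[
 1+\int e^{\Lambda\sqrt k\abs b}\abs{2\gamma_1(b)-\gamma_2(b)}\,db .
\]
As $k\to0$ this tends to $1+\norm{2\gamma_1-\gamma_2}_1<4$. For small $k_0$, the series $\frac12\sum_jZ^j$ therefore converges uniformly in $k\le k_0$, and it inverts $I+H=2(I-Z)$.

Fix $\xi$ and put $q(b)=(f\circ\Phi_b)'(\xi)$. By \eqref{A:alpha} and \eqref{eq:Phi},
\[
 \abs{f'(\Phi_b\xi)-f'(\xi)}+\abs{q(b)-q(0)}\le C\abs b^\alpha e^{C\abs b}.
\]
This gives $\abs{(Hf-f)'}\le C\varepsilon$. It also gives
\[
 \abs{f(\Phi_b\xi)-f(\xi)-f'(\xi)(\Phi_b\xi-\xi)}\le C\abs b^{1+\alpha}e^{C\abs b}\abs{\sigma(\xi)},
\]
and so $\langle Hf-f\rangle\le C(k+r)\le Cr$ by \eqref{eq:Phimean}.

Let $F=H_tf$ with $t\in\{k,2k,3k\}$. Then $\abs{F'}\le C$, and the group property of $\Phi$ shows that $(F\circ\Phi_s)'(\xi)=\int q(b)\gamma_t(b-s)\,db$. Differentiating at $s=0$,
\[
 (\sigma F''+\sigma'F')(\xi)=\int(q(b)-q(0))\frac bt\gamma_t(b)\,db=O(k^{(\alpha-1)/2})=O(r/k).
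\]
Hence $\sigma\tf''$ and $(\sigma\tf')'$ are $O(r/k)$. The second bound in \eqref{eq:tf} follows by integration along the flow. The third follows from the Lipschitz bounds on $\sigma\tf'$ and $\sigma$.
\end{proof}

We write $\tS_t$ for the solution operator with flux $\tf$. For compatible $u,v\in\X$ and $\psi\in C_c^\infty(\R^d)$, set
\[
 d_\psi(u,v;\xi)=\iint\abs{\chi_u(x,\xi)-\chi_v(y,\xi)}\psi(x-y)\,dxdy .
\]
If $\psi$ is a probability density, integration by parts in $x$ or in $y$ gives
\begin{equation}\label{eq:dper}
 \abs{d_{\nabla\psi}(u,v;\xi)}\le\min\{\Per_u(\xi),\Per_v(\xi)\}.
\end{equation}
Fix a smooth even probability density $\rho_1$ supported in $Q_0=(-\frac12,\frac12)^d$, and let $\rho=r^{-d}\rho_1(\cdot/r)$. For $G\in C^1(\R;\R^d)$, define
\[
 D(u,v)=\int d_\rho(u,v;\xi)\,d\xi,\qquad
 J_G(u,v)=\int G'(\xi)\cdot d_{\nabla\rho}(u,v;\xi)\,d\xi ,
\]
and abbreviate $\V=\TV(u)+\TV(v)$.

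We have $D(u,v)=\iint\abs{u(x)-v(y)}\rho(x-y)\,dxdy$. So $D$ is symmetric, is $1$-Lipschitz in each argument with respect to $\norm\cdot_1$, and does not increase when $\tS_t$ is applied to both arguments. The functional $J_G$ is antisymmetric, and
\begin{equation}\label{eq:DJ}
 \begin{gathered}
 \abs{D(u,v)-\norm{u-v}_1}\le Cr\V,\qquad \abs{J_G(u,v)}\le\norm{G'}_\infty\V,\\
 \abs{J_G(u,v)-J_G(w,v)}\le Cr^{-1}\norm{G'}_\infty\norm{u-w}_1 .
 \end{gathered}
\end{equation}
For an increasing diffeomorphism $\Psi$, a change of variables gives
\begin{equation}\label{eq:relabel}
 D(\Psi u,\Psi v)=\int\Psi'(\xi)\,d_\rho(u,v;\xi)\,d\xi,\qquad
 J_G(\Psi u,\Psi v)=J_{G\circ\Psi}(u,v).
\end{equation}

The next proposition is deterministic. Its proof is given in the appendix.

\begin{proposition}[doubling identity]\label{prop:doubling}
To each entropy solution $v(t)$ with flux $f$ or $\tf$ and $v(0)\in\X$ one can associate signed measures $n_v(t,dy,\xi)$ on $\R^d$ with the following properties. For $G\in C^1(\R)$ and measurable $w$, write
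\[
 \Nn_v^\psi(G;w)=\iiint G'(\xi)\sgn(\xi-w(x))\,\psi(x-y)\,n_v(t,dy,\xi)\,dx\,d\xi .
\]
Then, for a.e.\ $t$:
\begin{itemize}
\item[(i)] $\abs{n_v(t,\cdot,\xi)}\le C\abs{\nabla\chi_{v(t)}(\cdot,\xi)}$ as measures, for a.e.\ $\xi$;
\item[(ii)] $\Nn_v^\psi(\id;w)\le0$ if $\psi\ge0$;
\item[(iii)] $|\Nn_v^\psi(G;w)|\le C\frac rk\langle G\rangle\norm\psi_1\TV(v(0))$ if the flux is $\tf$.
\end{itemize}
Let $u(t),v(t)$ be such solutions, with fluxes $f_1,f_2$. Let $\Psi$ be an increasing $C^1$ diffeomorphism such that $\bar u=\Psi^{-1}u$ is compatible with $v$. Then $\int G'd_\psi(\bar u,v;\xi)\,d\xi$ is absolutely continuous in $t$, with derivative
\begin{equation}\label{eq:doubling}
 \int G'\,(f_1'\circ\Psi-f_2')\cdot d_{\nabla\psi}(\bar u,v;\xi)\,d\xi
 +\Nn_u^{\psi(-\cdot)}(G\circ\Psi^{-1};\Psi v)+\Nn_v^\psi(G;\bar u).
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:basic}
Let $u,v\in\X$ be deterministic and compatible, and let $0\le t\le2k$.
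\begin{itemize}
\item[(i)] We have $\Vert S_tu-\tS_tu\Vert_1\le Ck\varepsilon\TV(u)$ and
\[
 D(S_tu,\tS_tv)\le D(u,v)+\int_0^tJ_{f-\tf}(S_su,\tS_sv)\,ds .
\]
\item[(ii)] $|J_G(\tS_tu,\tS_tv)-J_G(u,v)|\le C\sqrt k\norm G_*\V$.
\item[(iii)] $\abs{EJ_G(R(t,0)u,R(t,0)v)-J_{H_tG}(u,v)}\le C\sqrt k\norm G_*\V$.
\item[(iv)] If $\Psi\xi=\Phi_{b(\xi)}\xi$ is an increasing $C^1$ diffeomorphism and $\abs{b(\xi)}\le b_0$, then
\[
 \Vert\tS_t\Psi v-\Psi\tS_tv\Vert_1\le Crb_0e^{\Lambda b_0}\bigl(\TV(v)+\TV(\Psi v)\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use \eqref{eq:doubling} with $G=\Psi=\id$ and $\psi=\rho$, and drop the last two terms. This gives the second claim. For the first, which is Lucier's estimate \cite{Luc}, take $v=u$, let $\psi$ tend to a Dirac mass, and use \eqref{eq:dper} and $\Vert f'-\tf'\Vert_\infty\le C\varepsilon$.

(ii) Use \eqref{eq:doubling} with $\Psi=\id$, the component $G_i$, and $\psi=\partial_i\rho$. The first term vanishes. By Proposition~\ref{prop:doubling}(iii), the others are bounded by $C\frac rk\cdot\sqrt k\norm G_*\cdot\frac1r\V$. Integrate in time.

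(iii) Let $R=R(t,0)$. By \eqref{eq:relabel} and \eqref{eq:dper}, it suffices to bound $E(G\circ R)'-E(G\circ\Phi_{B_t})'$ pointwise by $C\sqrt k\norm{G'}_\infty$. By \eqref{eq:Rprime} and \eqref{eq:Phi}, the factors $R'$ and $\Phi_{B_t}'$ can be replaced by $1$ at this cost. What remains is $EG'(\Phi_{Y_t}\xi)-EG'(\Phi_{B_t}\xi)$, with $Y$ as above \eqref{eq:Doss}. The drift of $Y$ is bounded by $\Lambda/2$. By Girsanov's theorem, the laws of $Y_t$ and $B_t$ therefore differ by at most $C\sqrt t$ in total variation.

(iv) Apply \eqref{eq:doubling} to the solutions $\tS_t\Psi v$ and $\tS_tv$, with $G=\Psi$ and a probability density $\psi$. By \eqref{eq:tf}, \eqref{eq:dper} and \eqref{eq:coarea}, the first term is at most $C\frac rkb_0\TV(\Psi v)$. The second is non-positive. The third is at most
\[
 \Nn_v^\psi(\Psi-\id;\bar u)\le C\tfrac rkb_0e^{\Lambda b_0}\TV(v),
\]
by \eqref{eq:Phi}. Integrate in time and let $\psi$ tend to a Dirac mass.
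\end{proof}

For $v\in\X$, define
\[
 K(v)=\inf\bigl\{\TV(w)+r^{-1}\norm{w-v}_1\;:\;w\in\X\text{ compatible with }v\bigr\}.
\]
Then $K(\tS_tv)\le K(v)\le\TV(v)$. The next lemma says that the level surfaces of $v$ have density $O(1/r)$ at scale $r$, up to a total mass of order $\TV(v)-K(v)$.

\begin{lemma}[density of level surfaces]\label{lem:K}
For $v\in\X$ and measurable $\zeta(x,\xi)\in[0,1]$,
\[
 \iint\zeta\,\bigl(\abs{\nabla\chi_v(\cdot,\xi)}\star\rho\bigr)\,dxd\xi
 \le\frac Cr\iint\zeta\,dxd\xi+C\bigl(\TV(v)-K(v)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\pi(x,\xi)$ be the perimeter of $E_\xi=\{v>\xi\}$ in the open cube $x+rQ_0$, and put $\pi_0=(2d+1)r^{d-1}$. Fix $z\in rQ_0$ and consider the cubes centered at the points $x\in z+r\mathbb Z^d$. Obtain $E_\xi'$ from $E_\xi$ by deleting the finitely many cubes with $\pi(x,\xi)>\pi_0$. Each deletion removes the perimeter inside the cube, adds at most $2dr^{d-1}$ on its boundary, and removes a volume of at most $r^d$. Hence
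\[
 \Per(E_\xi')+r^{-1}\abs{E_\xi\setminus E'_\xi}\le\Per(E_\xi)-\sum_{x\in z+r\mathbb Z^d}(\pi(x,\xi)-\pi_0)_+ .
\]
The function $w=v-\int\mathbf 1_{E_\xi\setminus E_\xi'}\,d\xi$ belongs to $\X$ and is compatible with $v$. It satisfies $\nabla w=\int\nabla\mathbf 1_{E_\xi'}\,d\xi$, so $\TV(w)\le\int\Per(E'_\xi)\,d\xi$, whether or not the sets $E'_\xi$ are nested. Use $w$ in the definition of $K(v)$ and average over $z$. The result is
\[
 r^{-d}\iint(\pi-\pi_0)_+\,dxd\xi\le\TV(v)-K(v).
\]
Since $\abs{\nabla\chi_v}\star\rho\le Cr^{-d}\pi\le C/r+Cr^{-d}(\pi-\pi_0)_+$, the lemma follows.
\end{proof}

\section{Error estimate}\label{sec:error}

\begin{theorem}\label{thm:main}
Suppose \eqref{A:lip} and \eqref{A:alpha} hold with $\alpha\in[0,1]$. Let $\kappa\in(0,1]$ and $1\le p<\infty$, and let $u_0\in L^2(\Omega,\fcal_0;L^2(\R^d,\phi))$ satisfy $[u_0]_{\kappa,p}<\infty$. Then the entropy solution $u$ of \eqref{eq:SBL} has a version with continuous paths in $L^1(\R^d,\phi)$, and for every $h=T/N$,
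\[
 \Bigl\Vert\sup_{0\le t\le T}\bigl(\norm{u(t)-u_h(t)}_{1,\phi}+\norm{u(t)-\eta_h(t)}_{1,\phi}\bigr)\Bigr\Vert_{L^p(\Omega)}
 \le C\,[u_0]_{\kappa,p}\,h^{\kappa(1+\alpha)/2}.
\]
The constant $C$ depends only on $d,T,L,\Lambda,M_\alpha,C_\phi,p$.
\end{theorem}

\begin{remark}
By \eqref{eq:stab}, starting the scheme from another function $u^0$ adds at most $C\Vert\,\Vert u_0-u^0\Vert_{1,\phi}\Vert_{L^p(\Omega)}$ to the bound. If $[u_0]_{\kappa,p}$ is finite for all $p$, the Borel--Cantelli lemma gives almost sure convergence, uniformly in time, with every order below $\kappa(1+\alpha)/2$.
\end{remark}

We outline the proof. The steps $2k$ and $k$ are compared through the functional $D$, and the differences are then summed dyadically. We can afford an error $O(kr)$ per step, but the mean increment of $D$ contains a larger term of the form $kJ_g$. Lemma~\ref{lem:basic}(ii) and (iii) show that one step turns $J_G$ into $J_{HG}$, up to a small error. So the large term can be cancelled by a corrector $kJ_{G_n}$ whenever $g=G_n-HG_{n+1}$. When $f$ is replaced by $\tf$, this equation is solvable by the definition of $\tf$. When the time step is halved, the large term alternates in sign, and the equation is solved by inverting $I+H$.

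Until the proof of Theorem~\ref{thm:main}, the coefficients are smooth. We first compute the mean effect of exchanging the two operators.

\begin{proposition}\label{prop:exchange}
Let $k\le k_0$, $\tau=k/2$, $R=R(k,0)$, $\Phi=\Phi_{B_k}$, and
\[
 g=E\bigl[\tf\circ\Phi-\tf-(\Phi-\id)\tf'\bigr].
\]
Then $\norm g_*\le C\varepsilon$, and for deterministic compatible $u,v\in\X$,
\[
 E\,D(\tS_\tau Ru,R\tS_\tau v)\le D(u,v)+\tau J_g(u,v)+Ckr\V+Cr\bigl(\TV(v)-K(\tS_\tau v)\bigr).
\]
\end{proposition}

\begin{proof}
Write $b=B_k$. By \eqref{eq:tf} and \eqref{eq:Phi}, $\langle g\rangle\le C\frac rkE[b^2e^{\Lambda\abs b}]\le Cr$. By \eqref{eq:tf} and \eqref{eq:Phimean},
\begin{equation}\label{eq:gprime}
 \bigl|g'-E[\Phi'\,(\tf'\circ\Phi-\tf')]\bigr|=|(E\Phi-\id)\tf''|\le Cr .
\end{equation}
The expectation on the left is $O(r/\sqrt k)$, so $\norm g_*\le C\varepsilon$.

\smallskip
\textit{1.~Doubling.} Let $\Theta=R\circ\Phi^{-1}$. By \eqref{eq:Doss}, $\Theta$ has the form required in Lemma~\ref{lem:basic}(iv), with $b_0=\Lambda k/2$. Moreover,
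\begin{equation}\label{eq:Theta}
 \langle\Theta-\id\rangle\le Ck,\qquad \langle R-\Phi\rangle\le Cke^{\Lambda\abs b}.
\end{equation}
For $0\le t\le\tau$, set
\[
 w(t)=\tS_t\Phi u,\qquad \bar u(t)=\Phi^{-1}w(t),\qquad u(t)=\tS_tu,\qquad v(t)=\tS_tv .
\]
The last two functions are deterministic. Apply Lemma~\ref{lem:basic}(iv) with $\Theta$ and with $\Phi$. Since $E\TV(Ru)=\TV(u)$, we obtain
\begin{align}
 E\Vert\tS_\tau Ru-R\bar u(\tau)\Vert_1&\le Ckr\V,\label{eq:rough}\\
 \norm{\bar u(t)-u(t)}_1&\le Cr\abs be^{C\abs b}\V.\label{eq:freeze}
\end{align}
By \eqref{eq:rough}, it suffices to estimate $E\,D(R\bar u(\tau),Rv(\tau))$. Use \eqref{eq:relabel} and \eqref{eq:doubling}, path by path, with $G=R$, $\Psi=\Phi$ and $\psi=\rho$. This gives
\[
 D(R\bar u(\tau),Rv(\tau))=D(Ru,Rv)+\int_0^\tau(\Term_1+\Term_2+\Term_3)\,dt,
\]
where
\begin{gather*}
 \Term_1=\int R'\,(\tf'\circ\Phi-\tf')\cdot d_{\nabla\rho}(\bar u(t),v(t);\xi)\,d\xi,\\
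 \Term_2=\Nn^\rho_w(\Theta;\Phi v(t)),\qquad \Term_3=\Nn^\rho_v(R;\bar u(t)).
\end{gather*}
By \eqref{eq:Rprime}, $E\,D(Ru,Rv)=D(u,v)$.

\smallskip
\textit{2.~Estimate of $\Term_1$.} Replacing $R'$ by $\Phi'$ changes $\Term_1$ by at most
\[
 C\frac rk\abs b\int\abs{R'-\Phi'}\Per_{v(t)}d\xi .
\]
As $v(t)$ is deterministic, the mean of this is at most $Cr\V$, by \eqref{eq:Rprime} and \eqref{eq:Phi}. Next replace $\bar u(t)$ by $u(t)$. By \eqref{eq:DJ} and \eqref{eq:freeze}, the change is at most $C\frac rkb^2e^{C\abs b}\V$, whose mean is again at most $Cr\V$. The factor $d_{\nabla\rho}$ is now deterministic. By \eqref{eq:gprime} and Lemma~\ref{lem:basic}(ii),
\[
 E\Term_1\le J_g(u(t),v(t))+Cr\V\le J_g(u,v)+Cr\V .
\]

\textit{3.~Estimate of $\Term_2$.} By Proposition~\ref{prop:doubling}(ii), (iii) and \eqref{eq:Theta},
\[
 \Term_2\le\Nn_w^\rho(\Theta-\id;\Phi v(t))\le Cre^{\Lambda\abs b}\V .
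\]

\textit{4.~Estimate of $\Term_3$.} Since $\Nn_v^\rho(\id;\bar u(t))\le0$,
\[
 \Term_3\le\Nn_v^\rho(R-\Phi;\bar u(t))+\Nn_v^\rho(\Phi-\id;u(t))+\mathscr Z,
\]
where $\mathscr Z=\Nn_v^\rho(\Phi-\id;\bar u(t))-\Nn_v^\rho(\Phi-\id;u(t))$. The first term is at most $Cre^{\Lambda\abs b}\V$, by \eqref{eq:Theta}. The mean of the second is $\Nn_v^\rho(E\Phi-\id;u(t))$, which is at most $Cr\V$ by \eqref{eq:Phimean}. For $\mathscr Z$, use Proposition~\ref{prop:doubling}(i) and Lemma~\ref{lem:K} with $\zeta=|\chi_{\bar u(t)}-\chi_{u(t)}|$:
\[
 \abs{\mathscr Z}\le C\abs be^{\Lambda\abs b}\Bigl(r^{-1}\norm{\bar u(t)-u(t)}_1+\TV(v(t))-K(v(t))\Bigr).
\]
Both $\TV$ and $K$ are non-increasing along $v(t)$. By \eqref{eq:freeze} and $k\le r$, it follows that
\[
 E\Term_3\le Cr\V+C\sqrt k\bigl(\TV(v)-K(\tS_\tau v)\bigr).
\]
Integrating the three estimates over $[0,\tau]$ completes the proof.
\end{proof}

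We next turn one-step estimates into a global one. Let $k\le k_0$, $h\in\{k,2k\}$, $N=T/h$ and $R_n=R(t_{n+1},t_n)$. Consider two schemes $u_{n+1}=\sA_nu_n$ and $v_{n+1}=\sB_nv_n$. Each map $\sA_n,\sB_n$ consists of a deterministic step, followed by $R_n$, followed by a second deterministic step. The deterministic steps use $S$ or $\tS$ and may have length zero. Given $n,u,v$, let $\hat u,\hat v$ be the results of the first deterministic steps.

\begin{proposition}\label{prop:compare}
Suppose there are functions $G_n$ with $\norm{G_n}_*\le C\varepsilon$ such that, for all $n$, all $p<\infty$ and all deterministic compatible $u,v\in\X$,
\begin{equation}\label{eq:a}
 \Lp{\Vert\sA_nu-R_n\tS_hu\Vert_1+\Vert\sB_nv-R_n\tS_hv\Vert_1}\le C\sqrt k\,r\V
\end{equation}
and
\begin{multline}\label{eq:b}
 E\,D(\sA_nu,\sB_nv)\le D(u,v)+hJ_{G_n-H_hG_{n+1}}(u,v)\\
 +Ckr\V+C_1r\bigl(\V-K(\hat u)-K(\hat v)\bigr).
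\end{multline}
If $u_0=v_0\in\X$ is deterministic, then for every $p<\infty$,
\[
 \Lp{\max_{n\le N}\norm{u_n-v_n}_1}\le Cr\TV(u_0).
\]
\end{proposition}

\begin{proof}
\textit{1.~A backward induction.} Fix $p\ge2$ and set $F_n=D+hJ_{G_n}$. Note that $h\varepsilon\le2\sqrt k\,r$. By \eqref{eq:DJ}, there is a constant $C_2$ such that $F_n$ is $C_2$-Lipschitz in each argument and $F_n\ge\norm{u-v}_1-C_2r\V$. Put
\[
 C_*=C_1+C_2+1,\qquad \Ll_n=F_n+C_*r\V .
\]
Then $\Ll_n\ge\norm{u-v}_1+r\V$, and hence $D+r\V\le C\Ll_n$. Let $\lambda=1+C_3k$, with $C_3$ large. On deterministic compatible pairs, define $e_N(u,v)=\norm{u-v}_1$ and
\[
 e_n(u,v)=\max\Bigl\{\norm{u-v}_1,\ \lambda^{-1}\Lp{e_{n+1}(\sA_nu,\sB_nv)}\Bigr\}.
\]
We have $\Lp{R_n'(\xi)}\le e^{(p-1)\Lambda^2h/2}\le\lambda$. By \eqref{eq:coarea} and induction, each $e_n$ is therefore $1$-Lipschitz in each argument.

We claim that $e_n\le\Ll_n$. This holds for $n=N$. Assume it for $n+1$, and fix $u,v$.

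\smallskip
\textit{2.~Replacing $\TV$ by $K$.} The function $e_{n+1}-F_{n+1}$ is $C_*$-Lipschitz in each argument. The induction hypothesis thus gives, for all $w^\sharp,z^\sharp\in\X$ compatible with $\sA_nu$ and $\sB_nv$,
\begin{multline*}
 (e_{n+1}-F_{n+1})(\sA_nu,\sB_nv)\\
 \le C_*\bigl(r\TV(w^\sharp)+\Vert w^\sharp-\sA_nu\Vert_1+r\TV(z^\sharp)+\Vert z^\sharp-\sB_nv\Vert_1\bigr).
\end{multline*}
Choose deterministic $w,z$ that attain $K(\hat u)+K(\hat v)$ up to an error $k\V$. Let $w^\sharp,z^\sharp$ be their images under $R_n$ followed by the respective second deterministic steps. By \eqref{eq:coarea},
\[
 0\le e_{n+1}(\sA_nu,\sB_nv)\le X:=F_{n+1}(\sA_nu,\sB_nv)+C_*r\int R_n'(\xi)\,m(\xi)\,d\xi,
\]
where $m\ge0$ is deterministic and $\int m\,d\xi\le K(\hat u)+K(\hat v)+k\V$.

\smallskip
\textit{3.~Mean and fluctuation of $X$.} By \eqref{eq:a} and \eqref{eq:DJ}, and then by Lemma~\ref{lem:basic}(iii) and (ii),
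\begin{align*}
 hEJ_{G_{n+1}}(\sA_nu,\sB_nv)&\le hEJ_{G_{n+1}}(R_n\tS_hu,R_n\tS_hv)+Ckr\V\\
 &\le hJ_{H_hG_{n+1}}(u,v)+Ckr\V .
\end{align*}
Add \eqref{eq:b}. Since $ER_n'=1$, $C_1\le C_*$ and $K(\hat u)+K(\hat v)\le\V$, we obtain
\[
 0\le EX\le F_n(u,v)+C_*r\V+Ckr\V\le(1+Ck)\Ll_n(u,v).
\]
The difference between $X$ and the number $D(\tS_hu,\tS_hv)+C_*r\int m\,d\xi$ equals
\begin{multline*}
 \bigl(D(\sA_nu,\sB_nv)-D(R_n\tS_hu,R_n\tS_hv)\bigr)+hJ_{G_{n+1}}(\sA_nu,\sB_nv)\\
 +\int(R_n'-1)\bigl(d_\rho(\tS_hu,\tS_hv;\xi)+C_*rm\bigr)\,d\xi .
\end{multline*}
By \eqref{eq:a}, \eqref{eq:DJ}, \eqref{eq:coarea} and \eqref{eq:Rprime}, its $L^p(\Omega)$ norm is at most $C\sqrt k\,(D(u,v)+r\V)$. Hence $Y=X-EX$ satisfies $\Lp Y\le C\sqrt k\,\Ll_n(u,v)$. As $EY=0$, Taylor's formula gives
\[
 EX^p\le(EX)^p+C\bigl((EX)^{p-2}EY^2+E\abs Y^p\bigr)\le(1+Ck)\Ll_n(u,v)^p .
\]
The constants here do not depend on $n$ or $C_3$. For $C_3$ large, the claim follows.

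\smallskip
\textit{4.~Conclusion.} Since $R_n$ is independent of $\fcal_{t_n}$, the sequence $\lambda^{-np}e_n(u_n,v_n)^p$ is a non-negative supermartingale. Also $\lambda^N\le C$ and $\Ll_0(u_0,u_0)\le Cr\TV(u_0)$. The maximal inequality gives
\[
 P\bigl(\max_n\norm{u_n-v_n}_1>s\bigr)\le\bigl(Cr\TV(u_0)/s\bigr)^p,\qquad s>0 .
\]
This bounds every moment of order less than $p$, and $p$ was arbitrary.
\end{proof}

\begin{proposition}\label{prop:twogrid}
Let $u_0\in\X$ be deterministic and let $T/(2k)$ be an integer. Then, for every $p<\infty$,
\[
 \Lp{\sup_t\bigl(\norm{u_{2k}-u_k}_1+\norm{u_{2k}-\eta_{2k}}_1\bigr)}\le Ck^{(1+\alpha)/2}\TV(u_0).
\]
\end{proposition}

\begin{proof}
Let $\V^*$ be the supremum over time of the total variations of the schemes appearing below. By Lemma~\ref{lem:stab}, $\Lp{\V^*}\le C\TV(u_0)$ for every $p$. By \eqref{eq:S}, $\norm{u_{2k}-\eta_{2k}}_1\le Ck\V^*$, and $\norm{u_{2k}-u_k}_1$ jumps by at most $Ck\V^*$ at each multiple of $k$. If $k>k_0$, Lemma~\ref{lem:stab} and H\"older's inequality already give the result. If $k\le k_0$, the same argument, restarted at each multiple of $2k$ with the same factor $\mathcal E$, reduces the claim to
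\begin{equation}\label{eq:grid}
 \Lp{\max_j\Vert u_{2k}^j-u_k^{2j}\Vert_1}\le Cr\TV(u_0).
\end{equation}

\textit{1.~Changing the flux.} Let $h\in\{k,2k\}$, $\sA_n=R_nS_h$ and $\sB_n=R_n\tS_h$. Condition \eqref{eq:a} follows from Lemma~\ref{lem:basic}(i), because $k\varepsilon=\sqrt k\,r$. We have $\Vert f-\tf\Vert_*\le C\varepsilon$. By Lemma~\ref{lem:basic}(i), (ii) and \eqref{eq:DJ},
\[
 J_{f-\tf}(S_su,\tS_sv)\le J_{f-\tf}(u,v)+C\Bigl(\frac{k\varepsilon^2}r+\sqrt k\,\varepsilon\Bigr)\V,\qquad s\le h .
\]
The bracket equals $2r$. Therefore
\[
 E\,D(\sA_nu,\sB_nv)=D(S_hu,\tS_hv)\le D(u,v)+hJ_{f-\tf}(u,v)+Ckr\V .
\]
Furthermore $f-\tf=(I-H_h)G$, where $G=(I+H)(I-H)f$ if $h=k$, and $G=(I-H)f$ if $h=2k$. So \eqref{eq:b} holds with $G_n=G$. By Proposition~\ref{prop:compare}, it suffices to prove \eqref{eq:grid} for the splitting solutions $\tilde u_{2k}^j$, $\tilde u_k^{2j}$ with flux $\tf$.

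\smallskip
\textit{2.~Halving the step.} Let $h=k$, $\tau=k/2$, and
\[
 \sA_n=\tS_\tau R_n\tS_\tau,\qquad
 \sB_n=\begin{cases}R_n\tS_k,&n\text{ even},\\ \tS_kR_n,&n\text{ odd}.\end{cases}
\]
Condition \eqref{eq:a} follows from Lemma~\ref{lem:basic}(iv) with $\Psi=R_n$, by \eqref{eq:Doss} and H\"older's inequality.

For even $n$, apply Proposition~\ref{prop:exchange} to the pair $(\tS_\tau u,\tS_\tau v)$, and use Lemma~\ref{lem:basic}(ii). Here $\hat v=\tS_kv$. For odd $n$, note that $D(\sA_nu,\sB_nv)\le D(\tS_\tau R_nv,R_n\tS_\tau u)$, and apply Proposition~\ref{prop:exchange} to the pair $(v,u)$. Here $\hat u=\tS_\tau u$. Since $J_g$ is antisymmetric, both cases give
\[
 E\,D(\sA_nu,\sB_nv)\le D(u,v)+(-1)^n\tau J_g(u,v)+Ckr\V+Cr\bigl(\V-K(\hat u)-K(\hat v)\bigr).
\]
This is \eqref{eq:b} with $G_n=\frac12(-1)^n(I+H)^{-1}g$, and $\norm{G_n}_*\le C\varepsilon$ by Lemma~\ref{lem:H}. So Proposition~\ref{prop:compare} applies to these two schemes. Finally,
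\[
 \tS_\tau\tilde u_k^{2j}=\sA_{2j-1}\cdots\sA_0\tS_\tau u_0,\qquad
 \tS_k\tilde u_{2k}^j=\sB_{2j-1}\cdots\sB_0\tS_ku_0 .
\]
By \eqref{eq:S} for $\tf$ and Lemma~\ref{lem:stab}, deleting the displayed factors $\tS_\tau,\tS_k$ causes an error whose maximum over $j$ is at most $Ck\TV(u_0)$ in $L^p(\Omega)$. This proves \eqref{eq:grid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta_h=\abs{u_h-u_{h/2}}+\abs{u_h-\eta_h}$. We first show that
\begin{equation}\label{eq:cauchy}
 \Lp{\sup_t\norm{\delta_h(t)}_{1,\phi}}\le C[u_0]_{\kappa,p}\,h^{\kappa(1+\alpha)/2}.
\end{equation}

\textit{1.~Smooth coefficients.} Suppose first that $u_0$ is smooth in $x$. Let $\zeta_j$, $j\in\mathbb Z^d$, be translates of a fixed cut-off function, equal to $1$ within distance $LT$ of the cube $j+Q_0$. By finite speed of propagation, $\delta_h$ is unchanged on this cube if $u_0$ is replaced by $\zeta_ju_0\in\X$. Apply Proposition~\ref{prop:twogrid} conditionally on $\fcal_0$, multiply by $\phi(j)$, and sum over $j$. This gives
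\[
 \Lp{\sup_t\norm{\delta_h}_{1,\phi}}\le Ch^{(1+\alpha)/2}\Lp{\norm{u_0}_{1,\phi}+\norm{\nabla u_0}_{1,\phi}} .
\]
A general $u_0$ has mollifications $u_0^\varrho$, $0<\varrho\le1$, with
\[
 \Lp{\norm{u_0-u_0^\varrho}_{1,\phi}+\varrho\norm{u_0^\varrho}_{1,\phi}+\varrho\norm{\nabla u_0^\varrho}_{1,\phi}}
 \le C[u_0]_{\kappa,p}\,\varrho^\kappa .
\]
Take $\varrho=\min\{1,h^{(1+\alpha)/2}\}$ and use \eqref{eq:stab} to obtain \eqref{eq:cauchy}.

\smallskip
\textit{2.~General coefficients.} Mollify $f$ and $\sigma$ at a scale $\iota\le1$. This preserves \eqref{A:lip}, and it preserves \eqref{A:alpha} with the constant $(1+2\Lambda)M_\alpha$. As $\iota\to0$, the deterministic solution operators converge pointwise on $L^1(\R^d,\phi)$. Indeed, on $\X$ this follows from $BV$ compactness and uniqueness, and it extends by \eqref{eq:S}. The solutions of the stochastic equation converge in $L^1(\Omega)$, uniformly in the initial value. For fixed $h$ and $t$, the interpolants therefore converge in $L^1(\Omega;L^1(\R^d,\phi))$. Fatou's lemma gives \eqref{eq:cauchy} with the supremum restricted to any finite set of times. Left continuity in $t$ then gives \eqref{eq:cauchy} itself.

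\smallskip
\textit{3.~Identification of the limit.} Sum \eqref{eq:cauchy} over the steps $h_i=2^{-i}h$. Then $u_{h_i}$ and $\eta_{h_i}$ converge, uniformly in time, to an adapted process $u$ with continuous paths, and $u$ satisfies the estimate of the theorem. By \eqref{eq:KS} and Fatou's lemma, $u\in L^2([0,T]\times\Omega;L^2(\R^d,\phi))$. Since $\eta_h-v_h=\int_{t_n}^t\sigma(u_h)\,dB$ on $(t_n,t_{n+1}]$, also $v_{h_i}\to u$ in $L^1([0,T]\times\Omega;L^1(\R^d,\phi))$.

We can now pass to the limit in \eqref{eq:KS}. The functions $\vartheta$ and $Q(\cdot,V)$ are Lipschitz. The functions $\xi\mapsto\vartheta''(\xi-V)\sigma(\xi)^l$, $l=1,2$, are continuous and uniformly bounded, because $V$ is bounded. Hence $\mathcal I(u,u)\ge0$, and $u$ is the entropy solution.
\end{proof}

\section{Optimality}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\sigma\equiv1$, $T=1$, $\alpha\in[0,1]$, $\kappa\in(0,1]$ and $\theta=\kappa(1+\alpha)/2$.
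\begin{itemize}
\item[(i)] There are $c,C>0$, depending only on $\phi$, with the following property. For every $h=1/N$ there are a flux with $L,M_\alpha\le1$ and a deterministic $u_0$ with $\abs{u_0}\le1$ and $[u_0]_{\kappa,1}\le C$ such that
\[
 E\norm{u(1)-u_h(1)}_{1,\phi}\ge\norm{Eu(1)-Eu_h(1)}_{1,\phi}\ge c\,h^\theta .
\]
\item[(ii)] Let $\omega(h)>0$ tend to $0$ as $h\to0$. There are a fixed flux satisfying \eqref{A:lip} and \eqref{A:alpha}, and a fixed deterministic $u_0\in L^2(\R^d,\phi)$ with $[u_0]_{\kappa,1}<\infty$, such that
\[
 \limsup_{h\to0}\frac{E\norm{u(1)-u_h(1)}_{1,\phi}}{\omega(h)\,h^\theta}=\infty .
\]
\end{itemize}
\end{theorem}

It suffices to treat $d=1$. In higher dimensions we use functions of $x_1$ alone, and the weight obtained by integrating out the other variables.

The example uses a flux that oscillates on a scale somewhat smaller than $\sqrt h$. The exact solution averages these oscillations, whereas the splitting freezes them during each step. Let $m\ge1$ be an integer, and set
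\[
 a=\tfrac1{200},\qquad \mu=\frac{\sqrt{ah}}{2\pi},\qquad F(\xi)=a\sin(\xi/\mu),\qquad
 w_0(y)=\sin y\;\mathbf 1_{[-\pi,2m\pi]}(y).
\]
Let $\psi$ be the compactly supported Lipschitz function with $\psi'=(-1)^{j+1}$ for $\abs{y-j\pi}<\frac15$, $0\le j<2m$, and $\psi'=0$ elsewhere. Then $\abs\psi\le1$, $\norm{\psi'}_1=4m/5$ and $\TV(w_0)\le6m$.

\begin{lemma}\label{lem:model}
Let $w$ and $w^n$ be the entropy solution and the splitting solution with flux $F$, noise function $\sigma\equiv1$ and initial function $w_0$. Then $Y=\int\psi\,(w^N-w(1))\,dy$ satisfies $\abs Y\le2am$ and $EY\ge am/10$.
\end{lemma}

\begin{proof}
\textit{1.~The splitting solution.} Fix a Brownian path. Let $U^0$ be the primitive of $w_0$ that equals $-\cos y$ on $[-\pi,2m\pi]$. Let $U^{n+1}$ be the value at time $h$ of the viscosity solution of
\[
 \partial_tU+F(\partial_yU+B_{t_n})=0,\qquad U(0)=U^n .
\]
In one dimension, the derivative of the viscosity solution is the entropy solution \cite{KR}, so $\partial_yU^n=w^n-B_{t_n}$. Also $\abs{U^n-U^0}\le at_n$. We claim that
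\begin{equation}\label{eq:barrier}
 U^n(y)\ge\Gamma_n(y):=-\cos y+at_n\bigl(\tfrac12-6y^2\bigr),\qquad\abs y\le1 .
\end{equation}
This is clear for $n=0$, and for every $n$ if $\abs y\ge\frac12$. Assume it for $n$, and let $\abs y\le\frac12$. Choose $q$ with $\abs{q-\Gamma_n'(y)}\le\pi\mu$ and $F(q+B_{t_n})=-a$. Since $\Gamma_n''\ge\frac14$ on $[-1,1]$, we have for $\abs z\le1$
\begin{align*}
 U^n(z)&\ge\Gamma_n(y)+q(z-y)-\pi\mu\abs{z-y}+\tfrac18(z-y)^2\\
 &\ge\Gamma_n(y)+q(z-y)-2\pi^2\mu^2 .
\end{align*}
The domain of dependence for one step has radius $ah/\mu=2\pi\sqrt{ah}<\frac12$. Comparison with an affine solution in the cone of dependence \cite{CL} yields
\[
 U^{n+1}(y)\ge\Gamma_n(y)-2\pi^2\mu^2+ah=\Gamma_n(y)+ah/2\ge\Gamma_{n+1}(y).
\]
This proves \eqref{eq:barrier}. The same argument applies to $(-1)^jU^n$ near $j\pi$. Hence $(-1)^j(U^N-U^0)\ge a/4$ for $\abs{y-j\pi}\le\frac15$, and
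\begin{equation}\label{eq:lowsplit}
 \frac{am}5\le-\int\psi'\,(U^N-U^0)\,dy=\int\psi\,(w^N-B_1-w_0)\,dy\le am .
\end{equation}

\textit{2.~The exact solution.} Let $v=w-B$. Passing to the limit in the splitting method by Theorem~\ref{thm:main}, we find that $\norm{v(t)-v(s)}_1\le6m\frac a\mu\abs{t-s}$ and
\[
 Y_0:=\int\psi\,(v(1)-w_0)\,dy=\int_0^1\!\!\int\psi'F(w)\,dydt
 =a\operatorname{Im}\int_0^1Z_te^{iB_t/\mu}\,dt,
\]
where $Z_t=\int\psi'e^{iv(t)/\mu}\,dy$. The process $Z$ is adapted and Lipschitz, with $\abs Z\le m$ and $|\dot Z|\le6am/\mu^2$. In particular $\abs{Y_0}\le am$. By It\^o's formula,
\[
 E\int_0^1Z_te^{iB_t/\mu}dt=2\mu^2E\Bigl[Z_0-Z_1e^{iB_1/\mu}+\int_0^1\dot Z_te^{iB_t/\mu}dt\Bigr].
\]
Therefore $\abs{EY_0}\le a(4\mu^2m+12am)\le13a^2m\le am/10$. Subtracting $Y_0$ from \eqref{eq:lowsplit} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Put $\ell=\mu^{1+\alpha}$, $m=\lceil\ell^{\kappa-1}\rceil$, $f=\ell F$ and $u_0=w_0(\cdot/\ell)$. Then $L\le a$ and $M_\alpha\le4a$. The functions $u_0$ and $\psi(\cdot/\ell)$ are supported in $[-13,13]$, and
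\[
 \norm{u_0(\cdot+z)-u_0}_1\le Cm\min\{\abs z,\ell\}\le C\abs z^\kappa .
\]
The corresponding solutions are $w(t,\cdot/\ell)$ and $w^n(\cdot/\ell)$. By Lemma~\ref{lem:model},
\[
 \int_{-13}^{13}\abs{Eu(1)-Eu_h(1)}\,dx\ge\ell\,EY\ge a\ell^\kappa/10\ge ch^\theta .
\]

(ii) Let $c_j=10j^2$, $j\ge1$. Since $\phi$ tends to zero at infinity, we can choose points $x_j$, more than $40$ apart, with $\sum c_j^2\phi(x_j)<\infty$. Choose $h_j=1/N_j\to0$ with $\omega(h_j)\le\phi(x_j)/j$. Let $f_j,u_{0,j}$ be the flux and the initial function of part (i) for $h=h_j$. Take a smooth cut-off $\zeta$ with $\mathbf 1_{[-2,2]}\le\zeta\le\mathbf 1_{[-3,3]}$ and $\abs{\zeta'}\le2$. Define
\[
 f(\xi)=\sum_j\zeta\Bigl(\frac{\xi-c_j}j\Bigr)f_j(\xi-c_j),\qquad
 u_0(x)=\sum_j\bigl(c_j+u_{0,j}(x-x_j)\bigr)\mathbf 1_{\abs{x-x_j}<20}.
\]
In each sum the supports are disjoint. Hence $f$ and $u_0$ satisfy the stated hypotheses, with $L\le1$.

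Let $\Omega_j=\{\sup_{t\le1}\abs{B_t}\le j\}$. On this event, all splitting solutions for $(f_j,u_{0,j})$ take values in $[-2j,2j]$, where $f(c_j+\cdot)=f_j$. By finite speed of propagation, on $\Omega_j$ and for $\abs{x-x_j}\le13$, the splitting solutions for $(f,u_0)$ are those for $(f_j,u_{0,j})$, translated by $x_j$ and raised by $c_j$. By Theorem~\ref{thm:main}, the same holds for the entropy solutions. Since $\abs Y\le2am$ and $P(\Omega_j)\to1$, Lemma~\ref{lem:model} gives $E[Y\mathbf 1_{\Omega_j}]\ge am/20$ for large $j$. Consequently,
\[
 E\norm{u(1)-u_{h_j}(1)}_{1,\phi}\ge c\,\phi(x_j)h_j^\theta\ge c\,j\,\omega(h_j)h_j^\theta .\qedhere
\]
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:doubling}}

\textit{1.~The measures.} Let $F\in\{f,\tf\}$ be the flux of $v$. The function $v$ is bounded and locally $BV$ in $(t,x)$. Let $\mathcal J$ be its jump set, with unit normal $(\nu_t,\nu_x)$ oriented so that the traces satisfy $v^-<v^+$. Let $s\in\R^d$ be the mean of $F'$ over $[v^-,v^+]$. The Rankine--Hugoniot and entropy conditions state that, $\mathcal H^d$-a.e.\ on $\mathcal J$,
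\begin{equation}\label{eq:RH}
 \nu_t=-s\cdot\nu_x,\qquad
 \int_{v^-}^{v^+}\sgn(\xi-c)\,(F'(\xi)-s)\cdot\nu_x\,d\xi\le0\quad\text{for all }c\in\R .
\end{equation}
Since $\nabla_xv=dt\otimes\nabla v(t)$, we can write $\nu_x\mathcal H^d|_{\mathcal J}=dt\otimes\lambda_t$, where
\begin{equation}\label{eq:lambda}
 \int(v^+-v^-)\,d\abs{\lambda_t}\le\TV(v(t))\le\TV(v(0)).
\end{equation}
Define
\[
 n_v(t,\cdot,\xi)=\mathbf 1_{v^-<\xi<v^+}\,(F'(\xi)-s)\cdot\lambda_t .
\]

Let $G\in C^1(\R)$ and $q'=G'F'$. By Vol'pert's chain rule \cite[Theorem~3.96]{AFP}, the diffuse part of $\partial_tG(v)+\Div q(v)$ is $G'(v)$ times that of $\partial_tv+\Div F(v)$, so it vanishes. By \eqref{eq:RH}, the jump part is $dt\otimes\int G'(\xi)n_v(t,\cdot,\xi)\,d\xi$. As $G'$ is arbitrary,
\begin{equation}\label{eq:kinetic}
 \partial_t\chi_v+F'(\xi)\cdot\nabla_x\chi_v=dt\otimes n_v(t,\cdot,\xi)\qquad\text{for a.e. }\xi .
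\end{equation}
In the same way, the restriction of $\nabla_x\chi_v$ to $\mathcal J$ equals $\mathbf 1_{v^-<\xi<v^+}\,dt\otimes\lambda_t$ for a.e.\ $\xi$. This gives (i). Property (ii) follows from \eqref{eq:RH} with $c=w(x)$.

\smallskip
\textit{2.~Proof of} (iii). Let $F=\tf$. By \eqref{eq:tf}, for $\xi\in[v^-,v^+]$,
\[
 \abs{G(\xi)}|\tf'(\xi)-s|\le C\tfrac rk\langle G\rangle(v^+-v^-),\qquad
 |G(\xi)\tf''(\xi)|\le C\tfrac rk\langle G\rangle .
\]
Integration by parts on each side of $c$ therefore gives
\[
 \Bigl|\int_{v^-}^{v^+}G'(\xi)\sgn(\xi-c)(\tf'(\xi)-s)\,d\xi\Bigr|\le C\tfrac rk\langle G\rangle(v^+-v^-),\qquad c\in\R .
\]
Take $c=w(x)$, integrate against $\abs{\psi(x-y)}\,dx\,\abs{\lambda_t}(dy)$, and use \eqref{eq:lambda}.

\smallskip
\textit{3.~The identity.} Write $\chi_1=\chi_{\bar u}(x,\xi)=\chi_u(x,\Psi\xi)$ and $\chi_2=\chi_v(y,\xi)$. Then $\abs{\chi_1-\chi_2}=\chi_1+\chi_2-2\chi_1\chi_2$. By \eqref{eq:kinetic}, (i) and \eqref{eq:coarea}, the time derivatives of $\chi_1$ and $\chi_2$ are compactly supported measures in space, whose masses are integrable in $(t,\xi)$. As $\psi$ is smooth, the Leibniz rule applies to $d_\psi$. The transport terms contribute
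\[
 -\iint\bigl(f_1'(\Psi\xi)\cdot\nabla_x+f_2'(\xi)\cdot\nabla_y\bigr)\abs{\chi_1-\chi_2}\;\psi(x-y)
 =\bigl(f_1'(\Psi\xi)-f_2'(\xi)\bigr)\cdot d_{\nabla\psi}.
\]
The remaining terms are
\[
 \iint(1-2\chi_2)\,\psi(x-y)\,n_u(t,dx,\Psi\xi)\,dy+\iint(1-2\chi_1)\,\psi(x-y)\,n_v(t,dy,\xi)\,dx .
\]
Here $1-2\chi_1=\sgn(\xi-\bar u(x))$ and $1-2\chi_2=\sgn(\Psi\xi-\Psi v(y))$ almost everywhere. Multiply by $G'(\xi)$, integrate in $\xi$, and substitute $\zeta=\Psi\xi$ in the term containing $n_u$. This gives \eqref{eq:doubling} in the sense of distributions in $t$. Since $u$ and $v$ are continuous in time with respect to $\norm\cdot_1$, absolute continuity follows. \qed

\end{document}
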